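\documentclass[11pt, a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\Kon}{\mathcal{K}_o^n}
\newcommand{\inte}{\mathrm{int}\,}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\lin}{\mathrm{lin}\,}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dbm}{\,\mathrm{d}}
\newcommand{\V}{\mathrm{V}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{Cone-volumes and Minkowski's first inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Henk and Linke that the subspace
concentration condition, including its equality case, holds for the
cone-volumes of a polytope whose centroid is the origin. The proof averages
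Minkowski's first inequality over pairs of parallel sections, and it applies
equally to general convex bodies.
\end{abstract}
\maketitle

\section{Introduction}
We write $\Kon$, $n\geq 2$, for the family of compact convex subsets of
$\R^n$ of which the origin is an interior point. Volume in dimension $d$ is
denoted by $\V_d$, and $\V=\V_n$. Throughout, a polytope $P\in\Kon$ has
facets $F_1,\dots,F_m$ with outer unit normals $a_1,\dots,a_m$, so that
\begin{equation*}
  P=\{x\in\R^n : \ip{a_i}{x}\leq b_i,\ 1\leq i\leq m\}
\end{equation*}
with positive numbers $b_i$. The cones $C_i=\conv(\{0\}\cup F_i)$ dissect
$P$, and
\begin{equation}
  \V(C_i)=\frac1n\,\V_{n-1}(F_i)\,b_i,\qquad \sum_{i=1}^m\V(C_i)=\V(P).
\label{eq:cones}
\end{equation}
Placing the mass $\V(C_i)$ at the point $a_i$ of the unit sphere $S^{n-1}$
gives the {\em cone-volume measure} of $P$.

B\"or\"oczky, Lutwak, Yang \& Zhang \cite{BLYZ} solved the even logarithmic
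Minkowski problem by showing that a single requirement, the {\em subspace
concentration condition}, singles out the cone-volume measures of
origin-symmetric convex bodies among all non-zero finite even measures on
$S^{n-1}$. Henk \& Linke \cite{HL} proved that a polytope obeys this
condition as soon as its centroid is the origin, that is,
$\int_P y\dbm y=0$. Written out, their theorem reads as follows.

\begin{theorem}[Henk \& Linke]
Suppose that the origin is the centroid of the polytope $P\in\Kon$. Then
every linear subspace $L\subseteq\R^n$ satisfies
\begin{equation}
  \sum_{a_i\in L}\V(C_i)\leq\frac{\dim L}{n}\,\V(P).
\label{eq:scc}
\end{equation}
Equality occurs precisely when
$\{a_1,\dots,a_m\}\subset L\cup\overline{L}$ for some subspace
$\overline{L}$ with $\R^n=L\oplus\overline{L}$.
\label{thm:main}
\end{theorem}

For origin-symmetric polytopes, \eqref{eq:scc} goes back to Henk,
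Sch\"urmann \& Wills \cite{HSW} and to He, Leng \& Li \cite{HLL}, and Xiong
\cite{Xiong} had treated $\dim L\in\{1,n-1\}$ without symmetry. B\"or\"oczky
\& Henk \cite{BH} extended Theorem \ref{thm:main} to convex bodies. For
smooth reflexive polytopes, Hering, Nill \& S\"u{\ss} \cite{HNS} obtained
\eqref{eq:scc} from the existence of K\"ahler--Einstein metrics. The
inequality is also a limiting case of the much deeper logarithmic Minkowski
inequality in the recent preprint of Liu, Sun \& Xiong \cite{LSX}.

One reason for the interest in \eqref{eq:scc} is the $\U$-functional of
Lutwak, Yang \& Zhang \cite{LYZ}, defined by
\begin{equation*}
  \U(P)^n=\sum \V(C_{i_1})\cdots\V(C_{i_n}),
\end{equation*}
where the sum runs over all ordered $n$-tuples for which
$a_{i_1},\dots,a_{i_n}$ are linearly independent. The following bound was
asked for in \cite{LYZ} and deduced from Theorem \ref{thm:main} in \cite{HL}.

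\begin{theorem}[Henk \& Linke]
Suppose that the origin is the centroid of the polytope $P\in\Kon$. Then
\begin{equation*}
  \U(P)^n\geq\frac{n!}{n^n}\,\V(P)^n,
\end{equation*}
and the bound is attained exactly by parallelotopes.
\label{thm:u}
\end{theorem}

The purpose of this note is a simpler proof of Theorem \ref{thm:main}. The
proofs in \cite{HL} and \cite{BH} study the volume $f(z)$ of the section of
the body by $z+L^\perp$, $z\in L$, in four steps. They establish regularity
properties of $f$ (piecewise polynomiality in \cite{HL}; semicontinuity and
integrability of the gradient in \cite{BH}). They then apply a suitable form
of the divergence theorem to the field $f(z)\,z$, and they bound
$\int\ip{\nabla f(z)}{z}\dbm z$ by means of subgradients of $\ln f$. In the
case of equality they finally decompose the body into a Minkowski sum.

None of these steps is needed here. We bound the contribution of the normals
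{\em outside} $L$ from below, by the rate at which the volume grows when one
of the sections is added to $P$. By Fubini's theorem and Minkowski's first
inequality, \eqref{eq:scc} then becomes an instance of the Cauchy--Schwarz
inequality, and the equality case can be read off from the same computation.
Minkowski's first inequality is the differentiated form of the
Brunn--Minkowski inequality, on which \cite{HL} and \cite{BH} rely as well.

Two ingredients are borrowed. Slicing parallel to $L^\perp$ and using the
Brunn--Minkowski theorem with its equality case on the slices is common to
\cite{BLYZ, HL, BH}. Writing a sum of cone-volumes as its mean over all
positions of the apex in $P$ is a device that Freyer, Henk \& Kipp
\cite[Section 3]{FHK} used for a special case of the affine subspace
concentration inequality; see also Eller \& Freyer \cite[Section 4]{EF}. To
our knowledge, the comparison of sections in Lemma \ref{lem:sections} and the
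resulting proof are new.

\section{Preliminaries}
We recall two classical facts on mixed volumes, for which we refer to
Schneider \cite[Sections 5.1, 7.1 and 7.2]{Schneider}. As usual, $X|L$ is the
orthogonal projection of a set $X$ onto a subspace $L$, and
$h(Q,u)=\max_{q\in Q}\ip{u}{q}$ is the support function of a non-empty
compact convex set $Q$.

If $K$ and $Q$ are non-empty compact convex subsets of a $d$-dimensional
Euclidean space, then $\V_d(K+\varepsilon Q)$ is a polynomial of degree at
most $d$ in $\varepsilon\geq0$. We denote its linear coefficient by
$\D_d(K,Q)$, i.e.,
\begin{equation*}
  \V_d(K+\varepsilon Q)=\V_d(K)+\varepsilon\,\D_d(K,Q)+O(\varepsilon^2).
\end{equation*}
Thus $\D_d(K,Q)$ is $d$ times the mixed volume of $K,\dots,K,Q$, and it does
not change when $K$ is translated. The first fact is the formula
\begin{equation}
  \D_n(P,Q)=\sum_{i=1}^m\V_{n-1}(F_i)\,h(Q,a_i),
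\label{eq:variation}
\end{equation}
valid for a polytope $P\in\Kon$ and a non-empty compact convex set
$Q\subset\R^n$ of any dimension.

The second is {\em Minkowski's first inequality}: if $K$ and $Q$ both have
dimension $d$, then
\begin{equation}
  \frac{\D_d(K,Q)}{\V_d(K)}\geq d\,\frac{\V_d(Q)^{1/d}}{\V_d(K)^{1/d}},
\label{eq:minkowski}
\end{equation}
with equality exactly when $K$ and $Q$ are homothetic, i.e., $K=\mu Q+t$ for
some $\mu>0$ and some vector $t$. Indeed, the Brunn--Minkowski theorem says
that $g(\lambda)=\V_d((1-\lambda)K+\lambda Q)^{1/d}$ is concave on $[0,1]$,
and affine exactly for homothetic $K$ and $Q$, and \eqref{eq:minkowski} is
the inequality $g'(0)\geq g(1)-g(0)$. For $d=1$ these statements are trivial.

\section{Comparing parallel sections}
Let $P\in\Kon$ be a polytope, let $L$ be a subspace with $0<\dim L<n$, and
put $d=\dim L^\perp$. For $x\in\R^n$ let
\begin{equation*}
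  P_x=(P-x)\cap L^\perp\qquad\text{and}\qquad r(x)=\V_d(P_x)^{1/d}.
\end{equation*}
So $P_x$ is the section $P\cap(x+L^\perp)$, translated into $L^\perp$. The
function $r$ is bounded and measurable, and it is positive on $\inte P$.

\begin{lemma}
For every $y\in\inte P$ we have
\begin{equation}
  \sum_{a_i\notin L}\V_{n-1}(F_i)\,\bigl(b_i-\ip{a_i}{y}\bigr)
  \geq d\int_P\frac{r(y)}{r(x)}\dbm x.
\label{eq:key}
\end{equation}
If equality holds at $y$, then
\begin{enumerate}
\item[(i)] $h(P_y,a_i)=b_i-\ip{a_i}{y}$ for all $a_i\notin L$, and
\item[(ii)] $P_x$ is homothetic to $P_y$ for almost all $x\in P$.
\end{enumerate}
\label{lem:sections}
\end{lemma}
\begin{proof}
We show that $\D_n(P,P_y)$ lies between the two sides. Since
$P_y\subset L^\perp$, we have $h(P_y,a_i)=0$ for $a_i\in L$, and since
$P_y\subset P-y$, we have $h(P_y,a_i)\leq b_i-\ip{a_i}{y}$ for all $i$. By
\eqref{eq:variation}, the left hand side of \eqref{eq:key} is therefore at
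least $\D_n(P,P_y)$, with equality only if (i) holds.

Again because $P_y\subset L^\perp$, the sum $P+\varepsilon P_y$ is formed
section by section. Hence Fubini's theorem gives
\begin{equation*}
  \V(P+\varepsilon P_y)=\int_{P|L}\V_d(P_z+\varepsilon P_y)\dbm z
  =\int_P\frac{\V_d(P_x+\varepsilon P_y)}{\V_d(P_x)}\dbm x;
\end{equation*}
for the second identity, observe that the last integrand is constant on each
section $P\cap(z+L^\perp)$, and that this section has volume $\V_d(P_z)$. The
integrand is a polynomial in $\varepsilon$. Its coefficients are integrable,
being fixed linear combinations of its values at $\varepsilon=0,\dots,d$.
Comparing linear coefficients and using \eqref{eq:minkowski} in $L^\perp$, we
obtain
\begin{equation*}
  \D_n(P,P_y)=\int_P\frac{\D_d(P_x,P_y)}{\V_d(P_x)}\dbm x
  \geq d\int_P\frac{r(y)}{r(x)}\dbm x,
\end{equation*}
with equality only if (ii) holds.
\end{proof}

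\section{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The cases $L=\{0\}$ and $L=\R^n$ are trivial, so let $0<\dim L<n$ and
$d=n-\dim L$. We integrate \eqref{eq:key} over $y\in P$. The terms
$\ip{a_i}{y}$ drop out because the centroid is the origin, and the
Cauchy--Schwarz inequality yields
\begin{equation}
  \V(P)\sum_{a_i\notin L}\V_{n-1}(F_i)\,b_i
  \geq d\int_P r(y)\dbm y\int_P\frac{\mathrm{d}x}{r(x)}
  \geq d\,\V(P)^2.
\label{eq:chain}
\end{equation}
By \eqref{eq:cones} this says that
$\sum_{a_i\notin L}\V(C_i)\geq\frac dn\V(P)$, which is equivalent to
\eqref{eq:scc}.

Assume that equality holds in \eqref{eq:scc}, and put
$\overline{L}=\lin\{a_i : a_i\notin L\}$. All normals lie in
$L\cup\overline{L}$, and they span $\R^n$. It remains to show that every
$u\in L\cap\overline{L}$ is zero.

Both inequalities in \eqref{eq:chain} are now equalities. So there is a set
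$G\subseteq\inte P$ of full measure on which $r$ is constant and
\eqref{eq:key} holds with equality. Fix $y\in G$. By (ii), for almost all
$x\in G$ the sets $P_x$ and $P_y$ are homothetic and of the same volume, so
$P_x=P_y+t$ for some $t=t(x)\in L^\perp$. Applying (i) at $x$ and at $y$, we
find
\begin{equation*}
  \ip{a_i}{t}=h(P_x,a_i)-h(P_y,a_i)=\ip{a_i}{y-x}
  \quad\text{for all }a_i\notin L.
\end{equation*}
Since $u\in\overline{L}$, this gives $\ip{u}{y-x}=\ip{u}{t}$, and since
$u\in L$, we have $\ip{u}{t}=0$. Thus $\ip{u}{x}=\ip{u}{y}$ for almost all
$x\in P$, and so $u=0$.

For the converse we argue as in \cite{HL}. If $\R^n=L\oplus\overline{L}$ and
all normals lie in $L\cup\overline{L}$, then the inequalities \eqref{eq:scc}
for $L$ and for $\overline{L}$ add up to $\V(P)\leq\V(P)$, so neither of them
is strict.
\end{proof}

\begin{remark}
The same argument proves the extension in \cite{BH} to an arbitrary
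$K\in\Kon$ whose centroid is the origin. Let $S_K$ be the surface area
measure of $K$. The cone-volume measure of $K$ is
$\frac1n h(K,\cdot)\dbm S_K$, and \eqref{eq:variation} takes the form
$\D_n(K,Q)=\int_{S^{n-1}}h(Q,a)\dbm S_K(a)$. We replace the normals $a_i$ by
the points $a$ of the support of $S_K$, which spans $\R^n$, the numbers $b_i$
by $h(K,a)$, and sums with weights $\V_{n-1}(F_i)$ by integrals with respect
to $S_K$. Only assertion (i) of Lemma \ref{lem:sections} calls for a comment.
The function $a\mapsto h(K,a)-\ip{a}{y}-h(K_y,a)$ is continuous and
non-negative. If its integral over the open subset $S^{n-1}\setminus L$ of
the sphere is zero, then it vanishes at every point of the support of $S_K$
outside $L$, as required.
\end{remark}

For completeness we derive Theorem \ref{thm:u}. The recursion below is due to
He, Leng \& Li \cite{HLL} and is also the one used in \cite{HL}. Its first
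step alone settles the case of equality.

\begin{proof}[Proof of Theorem \ref{thm:u}]
Let $s_k$ be the sum of the products $\V(C_{i_1})\cdots\V(C_{i_k})$ over all
ordered $k$-tuples of linearly independent normals. Then $s_1=\V(P)$ and
$s_n=\U(P)^n$. Such a $k$-tuple can be extended exactly by the normals
outside its linear hull, and by \eqref{eq:scc} their cones have total volume
at least $\frac{n-k}{n}\V(P)$. Hence
\begin{equation}
  s_{k+1}\geq\frac{n-k}{n}\,\V(P)\,s_k,\qquad 1\leq k<n,
\label{eq:recursion}
\end{equation}
and so $s_n\geq\frac{n!}{n^n}\V(P)^n$.

If the bound is attained, then \eqref{eq:recursion} is an equality for $k=1$.
This means that each line $\lin\{a_i\}$ carries cone-volume exactly
$\V(P)/n$, so there are exactly $n$ such lines. The normals therefore lie
among $\pm v_1,\dots,\pm v_n$ for a basis $v_1,\dots,v_n$ of $\R^n$. All $2n$
of these vectors occur because $P$ is bounded, and thus $P$ is a
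parallelotope.

Conversely, a parallelotope centered at the origin has $2n$ cones of volume
$\V(P)/(2n)$ and $2^n\,n!$ ordered $n$-tuples of linearly independent
normals, which gives $s_n=\frac{n!}{n^n}\V(P)^n$.
\end{proof}

\end{document}
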